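\documentclass[12pt]{article}
\usepackage[OT2,T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{customthm}{Theorem}
\renewcommand{\thecustomthm}{\Alph{customthm}}
\theoremstyle{definition}
\newtheorem{question}{Question}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\newcommand{\Hh}{\mathrm{H}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Nscr}{\mathscr{N}}
\newcommand{\Pscr}{\mathscr{P}}
\newcommand{\Sscr}{\mathscr{S}}
\newcommand{\Hscr}{\mathscr{H}}
\newcommand{\an}{\mathrm{an}}
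\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}

\title{Weak weak approximation for rationally connected varieties\\ over $p$-adic function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a smooth projective family of rationally connected varieties over a $p$-adic curve. We prove that passing through a given finite collection of points is, for the existence of a section, an open and closed condition on these points, even when the fibres containing them move. Hence weak approximation at a $p$-adically dense set of places implies weak approximation at all places of good reduction. It follows that the group $\Sha^2_\omega$ of a finite Galois module is either finite or of the cardinality of the continuum, and that hyperweak approximation implies weak weak approximation for every finite group. The places of bad reduction behave differently: over every $p$-adic function field, we construct a homogeneous space which has weak weak approximation but not weak approximation. This answers two questions of Nguyen Manh Linh.
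\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context of the problem}

Let $K$ be the function field of a smooth projective geometrically integral curve $\Omega$ over a $p$-adic field $k$. The \emph{places} of $K$ will be the closed points of $\Omega$. A smooth $K$-variety $X$ with $X(K)\neq\varnothing$ has \emph{weak approximation in a set $D$} of places if $X(K)$ is dense in $\prod_{v\in S}X(K_v)$ for all finite $S\subseteq D$. It has \emph{weak weak approximation} if this holds for some $D$ with finite complement.

Over number fields, weak weak approximation is expected to hold for all rationally connected varieties with a rational point. Over $K$ it can fail. Harari, Scheiderer and Szamuely \cite{HSS} showed this for tori. Nguyen \cite{Ngu} showed it for the quotients $F\backslash\SL_N$ with $F$ finite commutative, whose defect of weak approximation he computed by duality in terms of a Tate--Shafarevich group $\Sha^2_\omega$. In his example this group is uncountable. Harari and Szamuely \cite{HS26} have since shown that the defect in the Grunwald--Wang problem for cyclic groups can already be infinite over rational function fields.

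These examples leave open what the set of places responsible for a failure can look like. Nguyen asked whether, for the above quotients, weak weak approximation is strictly weaker than weak approximation. He also asked whether weak approximation outside a countable set is strictly weaker than weak weak approximation \cite[Questions 1 and 2]{Ngu}. Finally he proved that Harari's hyperweak approximation \cite{Har} implies weak weak approximation when $F$ is commutative \cite[Lemma 3.21]{Ngu}.

We answer both questions. The second is treated for all rationally connected varieties, where no duality theorem is available, by proving a continuity property of sections.

\subsection{Statement of the main results}

In Theorems \ref{A} and \ref{B}, $k$ may be any complete discretely valued field of characteristic $0$. Let $U\subseteq\Omega$ be a non-empty open subset and let $\Xcal_U\to U$ be a smooth projective morphism with rationally connected generic fibre $X$. Given finite extensions $\ell_1,\dots,\ell_r$ of $k$, let
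\[
\Pscr\subseteq\Xcal_U(\ell_1)\times\dots\times\Xcal_U(\ell_r)
\]
be the set of tuples $(x_i)$ lying over pairwise distinct places $v_i$ with $k(v_i)=\ell_i$. It carries the topology defined by the valuation of $k$. Let $\Sscr\subseteq\Pscr$ be the set of tuples through which a section of $\Xcal_U\to U$ passes.

\begin{customthm}[Theorem \ref{thm:clopen}]\label{A}
The set $\Sscr$ is open and closed in $\Pscr$. Moreover, a family in $\prod_iX(K_{v_i})$ is in the closure of $X(K)$ if and only if its reduction belongs to $\Sscr$.
\end{customthm}

The openness and the second assertion are in the spirit of the results obtained by smoothing combs in \cite{Kol99,Kol04,HT}. The point of the theorem is the closedness. When the places $v_i$ are fixed, closedness follows from Koll\'ar's theorem that $R$-equivalence classes are open. When they move, nothing bounds the degrees of the sections involved, so one cannot pass to the limit in a Hilbert scheme.

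Call a set $D$ of places \emph{dense} if, for each finite extension $\ell/k$, the points of $\Omega(\ell)$ lying over $D$ are dense in $\Omega(\ell)$. The complement of a set of cardinality $<2^{\aleph_0}$ is dense. If $k$ is $p$-adic, there exist countable dense sets.

\begin{customthm}[Corollary \ref{cor:dense}]\label{B}
If $X$ has weak approximation in some dense set of places, then it has weak approximation in the set of all places of $U$.
\end{customthm}

This applies to smooth compactifications of homogeneous spaces of connected linear groups, with arbitrary stabilizers. The first part of the next theorem is a negative answer to \cite[Question 2]{Ngu}.

\begin{customthm}[Theorems \ref{thm:dichotomy} and \ref{thm:hyperweak}]\label{C}
Let $k$ be $p$-adic.
\begin{enumerate}
\item For every finite Galois module $M$ over $K$, the group $\Sha^2_\omega(K,M)$ is finite or has cardinality $2^{\aleph_0}$.
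\item If a finite $K$-group $F$, commutative or not, has hyperweak approximation, then $F\backslash\SL_N$ has weak weak approximation.
\end{enumerate}
\end{customthm}

The last theorem is a positive answer to \cite[Question 1]{Ngu}. It also shows that Theorem \ref{B} does not extend to the places of bad reduction.

\begin{customthm}[Theorem \ref{thm:example}]\label{D}
Let $k$ be $p$-adic and let $n\ge2$. There is a finite Galois module $M$ over $K$ such that $\Sha^2_\omega(K,M)$ is finite and $\Sha^2_\omega(K,M)/\Sha^2(K,M)$ contains an element of order $n$. In particular, some quotient $F\backslash\SL_N$ with $F$ finite commutative has weak weak approximation but not weak approximation.
\end{customthm}

These results fall short of the main problem of the subject, which is to decide when a rationally connected $K$-variety has a rational point and to compute the closure of $X(K)$. We prove nothing about existence, and we determine the shape of $\Sscr$ rather than $\Sscr$ itself.

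The proof of Theorem \ref{A}, in section \ref{sec:sections}, translates a section inside small discs and then repairs it by gluing. It belongs to the tradition of patching over semi-global fields \cite{HHK}, and gluing along points of type 3 of a Berkovich curve is taken from Mehmeti \cite{Meh}. Gluing nearby sections by a fixed point argument is classical in complex geometry \cite{Gro}; for rationally connected fibrations over real and complex curves, see \cite{BW,DGX}. Theorems \ref{C} and \ref{D} are proved in section \ref{sec:homogeneous}, the latter with the lattice techniques of Colliot-Th\'el\`ene and Sansuc \cite{CTS}.

\subsection{Notations and conventions}

\emph{Analytic spaces.} We fix a uniformizer $\pi$ of $k$. Analytic spaces are those of Berkovich, and $\Hscr(w)$ is the completed residue field of a point $w$. A positive real number is \emph{rational} if it lies in $|\pi|^{\Qbb}$, and \emph{irrational} otherwise. Every place $v$ has an open neighbourhood in $\Omega^{\an}$ isomorphic to an open disc over $k(v)$ centred at $v$.

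\emph{Distance.} For two points of $\Pbb^N$ with values in the same valued field, put
\[
\dist(P,Q)=\frac{\max_{i,j}|P_iQ_j-P_jQ_i|}{\max_i|P_i|\,\max_j|Q_j|}.
\]
This is an ultrametric distance. Two morphisms from an analytic space to $\Pbb^{N,\an}$ have a distance at each point, which is a continuous function of the point.

\emph{Tate--Shafarevich groups.} For a commutative $K$-group $M$ and a finite set $S$ of places, $\Sha^i_S(K,M)$ consists of the classes in $\Hh^i(K,M)$ that vanish over $K_v$ for all $v\notin S$. We write $\Sha^i$ for $\Sha^i_\varnothing$ and $\Sha^i_\omega$ for the union of the $\Sha^i_S$. If $M$ is finite, $M'=\Hom(M,\Qbb/\Zbb(2))$.

\subsection{Known results}\label{subsec:known}

We use the following statements.

\begin{enumerate}
\item[(K1)] (Koll\'ar \cite{Kol99,Kol04}.) Let $Z$ be a smooth projective rationally connected variety over a large field $E$ of characteristic $0$, for instance a complete non-trivially valued field. For each $x\in Z(E)$ there is an $E$-morphism $g:\Pbb^1\to Z$ with $g(0)=x$ and $g^*T_Z$ ample.

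\item[(K2)] Let $Y\to Z$ be a smooth morphism of $k$-schemes locally of finite type, $W$ a good analytic space with a morphism to $Z^{\an}$, and $w\in W$. Suppose that the induced $\Hscr(w)$-point of $Z$ lifts to $Y$. Then the morphism lifts to $Y^{\an}$ on a neighbourhood of $w$, with a value at $w$ as close as we wish to the given lift. Indeed, $\Ocal_{W,w}$ is a henselian ring whose residue field is a henselian valued field dense in $\Hscr(w)$ \cite[Theorems 2.1.5 and 2.3.3]{Ber}.

\item[(K3)] (\cite[Lemma 3.7]{Ngu}.) Let $F\subseteq\SL_N$ be a finite $K$-subgroup. A family of local points of $F\backslash\SL_N$ at a finite set $S$ is in the closure of the $K$-points if and only if the corresponding element of $\prod_{v\in S}\Hh^1(K_v,F)$ comes from $\Hh^1(K,F)$.

\item[(K4)] (\cite[Theorem 3.13, Corollary 3.19]{Ngu}.) Let $k$ be $p$-adic and $F$ finite commutative. Then $F\backslash\SL_N$ has weak approximation in a finite set $S$ if and only if $\Sha^2_S(K,F')=\Sha^2(K,F')$. It has weak weak approximation if and only if $\Sha^2_\omega(K,F')$ is finite.

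\item[(K5)] (\cite{HS16}, \cite[Lemma 4.2(a)]{HSS}.) Let $k$ be $p$-adic. For a $K$-torus $Q$, the groups $\Sha^1(K,Q)$ and $\Hh^1(K_v,Q)$ are finite. For a quasi-split torus $R$, one has $\Sha^2_\omega(K,R)=0$.
\end{enumerate}

\section{Sections of rationally connected fibrations}\label{sec:sections}

In this section we prove Theorems \ref{A} and \ref{B}. The field $k$ is complete discretely valued of characteristic $0$.

\subsection{Preliminary remarks}

By resolution of singularities, $\Xcal_U$ extends to a regular closed subscheme $\Xcal\subseteq\Pbb^N\times\Omega$, flat over $\Omega$. The points of $X(K)$ are the sections of $\Xcal\to\Omega$, and these lie in the smooth locus $\Xcal^{\mathrm{sm}}$ of this morphism. All fibres over $U$ are rationally connected \cite[IV.3.11]{Kol96}.

Let $\Mcal$ be the open subscheme of $\Hom_U(\Pbb^1_U,\Xcal_U)$ where $\Hh^1(\Pbb^1,g^*T_{\Xcal/U}(-2))=0$. The morphism
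\[
\ev:\Mcal\to\Xcal_U\times_U\Xcal_U,\qquad g\mapsto(g(0),g(\infty))
\]
is smooth \cite[II.3.5]{Kol96}. Let $\Nscr$ be the union of the open subsets of $(\Xcal_U\times_U\Xcal_U)^{\an}$ over which $\ev$ has an analytic section.

\begin{lm}\label{lm:diagonal}
The open set $\Nscr$ contains the diagonal. For each compact set $C\subseteq U^{\an}$ there is $\delta>0$ such that $\Nscr$ contains every point above $C$ at which the two projections to $\Pbb^N$ are at distance $<\delta$.
\end{lm}

\begin{proof}
Let $x\in\Xcal_U^{\an}$. Apply (K1) to the tautological $\Hscr(x)$-point of the fibre through $x$, and compose with a double cover of $\Pbb^1$ sending $0$ and $\infty$ to $0$. This gives an $\Hscr(x)$-point of $\Mcal$ above $(x,x)$, so $(x,x)\in\Nscr$ by (K2). The complement of $\Nscr$ above $C$ is compact, and the distance is continuous and positive on it.
\end{proof}

The next lemma reduces gluing on an arbitrary cover to gluing on two pieces.

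\begin{lm}\label{lm:two}
For every open cover of $\Omega^{\an}$ there is a non-constant $t\in K$ with the following property. Each of the sets $\{|t|\le1\}$ and $\{|t|\ge1\}$ is a finite disjoint union of compact sets, each contained in a member of the cover.
\end{lm}

\begin{proof}
Refine the cover by a finite cover by strictly affinoid domains. On a suitable projective model of $\Omega$ over the valuation ring of $k$, these domains are the inverse images of open subsets of the special fibre \cite[Lemma 4.4]{BL}. Choose finitely many sections $t_a$ of an ample line bundle on the model, whose non-vanishing loci cover the special fibre and refine this open cover. Then each compact set $\{|t_a|=\max_b|t_b|\}$ lies in a member $W_a$ of the given cover. By compactness, so does $\{|t_a|\ge\lambda\max_b|t_b|\}$ for some $\lambda<1$.

Choose small real numbers $\omega_a$ which, together with $1$, are linearly independent over $\Qbb$. For $y\in\Omega^{\an}$, the group $|\Hscr(y)^\times|/|k^\times|$ has rational rank at most $1$. So the maximum of the numbers $|\pi|^{\omega_a}|t_a(y)|$ is attained at most twice. By compactness, the ratio of the third largest to the largest is bounded by a constant $<1$. This remains true after replacing the $\omega_a$ by nearby elements of $\Qbb$. Now replace $t_a$ by $\pi^{e\omega_a}t_a^e$, with $e$ large and divisible. Writing $\mu_1\ge\mu_2\ge\dots$ for the numbers $|t_a|$ in decreasing order, completed by zeros, we obtain
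\[
\mu_3<|\pi|\mu_1\ \text{ everywhere},\qquad \{|t_a|\ge|\pi|\mu_1\}\subseteq W_a .
\]
Put
\[
t=\frac{\sum_{a<b}t_at_b}{\pi\sum_at_a^2}.
\]
The numerator has absolute value at most $\mu_1\mu_2$, with equality when $\mu_2\ge|\pi|\mu_1$. The denominator has absolute value at most $|\pi|\mu_1^2$, with equality when $\mu_2<\mu_1$. They are therefore sections of an ample bundle without common zero, so $t$ is not constant. Moreover
\[
\{|t|\le1\}=\{\mu_2\le|\pi|\mu_1\},\qquad\{|t|\ge1\}=\{\mu_2\ge|\pi|\mu_1\}.
\]
Partition the first set according to the unique $a$ with $|t_a|=\mu_1$. Partition the second according to the unique pair $\{a,b\}$ with $|t_a|,|t_b|\ge|\pi|\mu_1$.
\end{proof}

We also need tubular neighbourhoods.

\begin{lm}\label{lm:tube}
Let $V$ be a strictly affinoid domain in the analytification of an affine open subset of $\Omega$. Let $s$ be an analytic section of $\Xcal^{\mathrm{sm}}$ over $V$, and $\Tcal=s^*T_{\Xcal/\Omega}$. There is an isomorphism $\psi$ over $V$ from an open neighbourhood of the zero section of $\Tcal$ onto an open neighbourhood of $s(V)$ in $\Xcal^{\an}|_V$, which takes the zero section to $s$.
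\end{lm}

\begin{proof}
Let $R=\Ocal(V)$. The section $s$ is an $R$-point of $\Xcal$, given by a direct summand of rank one of $R^{N+1}$. A complement defines a hyperplane missing $s$, so $s$ lies in an affine open subscheme $\Spec B$ of $\Xcal_R$. If $I\subseteq B$ is its ideal, then $I/I^2$ is a projective $R$-module. An $R$-linear splitting $I/I^2\to I$ defines a morphism from $\Spec B$ to the total space of $\Tcal$, which is \'etale along $s$ and identifies $s$ with the zero section. Its analytification is a local isomorphism at each point of $s(V)$ \cite[Theorem 3.4.1]{Ber}. It is injective on the compact set $s(V)$, hence on a neighbourhood of it. Take for $\psi$ the inverse.
\end{proof}

\subsection{Gluing nearby sections}

\begin{prop}\label{prop:glue}
Let $(W_i)$ be an open cover of $\Omega^{\an}$ and let $s_i$ be an analytic section of $\Xcal^{\mathrm{sm}}$ over $W_i$. Assume that $(s_i,s_j)$ maps $W_i\cap W_j\cap U^{\an}$ into $\Nscr$ for all $i\ne j$. Let $S$ be a finite set of places, each lying in only one $W_i$, and let $m\ge1$. Then there is an algebraic section of $\Xcal\to\Omega$ which is congruent to $s_i$ modulo $\mathfrak m_v^m$ for all $i$ and all $v\in S\cap W_i$.
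\end{prop}

\begin{proof}
The idea is to pass from one section to the other along a rational curve, traversed so quickly that the errors at its two ends are as small as we wish.

\emph{Step 1: two sections.} Let $t$ be given by Lemma \ref{lm:two}. Choose disjoint open neighbourhoods of the compact pieces of $\{|t|\le1\}$, each inside some $W_i$. This gives a section $s^-$ on a neighbourhood of $\{|t|\le1\}$ which is locally one of the $s_i$. In the same way we get $s^+$ on a neighbourhood of $\{|t|\ge1\}$.

Fix an irrational $\rho$ close to $1$. For rational $\rho_1<\rho<\rho_2$ close to $\rho$, the sections $s^\pm$ are defined on the affinoids
\[
V^-=\{|t|\le\rho_2\},\qquad V^+=\{|t|\ge\rho_1\}.
\]
Let $\Tcal^\pm$ and $\psi^\pm$ be given by Lemma \ref{lm:tube}, and put $A=V^-\cap V^+$.

Since $\rho$ is irrational, exactly one point of $\Pbb^{1,\an}$ has absolute value $\rho$. Hence $Y=\{|t|=\rho\}$ is a finite set. It contains no place, so $Y\subseteq U^{\an}$. As $\rho_1$ and $\rho_2$ tend to $\rho$, the compact sets $A$ decrease to $Y$. We may thus assume that $A\subseteq U^{\an}$, that $A\cap S=\varnothing$, and that $\Tcal^\pm$ are trivialized over $A$.

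\emph{Step 2: a family of rational curves.} Consider the morphism $(\psi^-,\psi^+)$, defined near the zero section of $\Tcal^-\oplus\Tcal^+$ over $A$. By the hypothesis and Lemma \ref{lm:diagonal}, it sends the finitely many points of the zero section above $Y$ into $\Nscr$. So it lifts to $\Mcal^{\an}$ near these points. After shrinking $A$, we get a rational $\eta>0$ and an analytic family of morphisms $g_b:\Pbb^1\to\Xcal$, parametrized by the tube $\{b=(b^-,b^+):|b|\le\eta\}$ over $A$, such that
\[
g_b(0)=\psi^-(b^-),\qquad g_b(\infty)=\psi^+(b^+).
\]
By compactness there is a rational $\eta'>0$ such that, for $|u|\le\eta'$, the points $g_b(u)$ and $g_b(1/u)$ lie in the images of $\psi^-$ and $\psi^+$ respectively. We can therefore write
\begin{equation}\label{eq:h}
g_b(u)=\psi^-\big(b^-+u\,h^-(b,u)\big),\qquad g_b(1/u)=\psi^+\big(b^++u\,h^+(b,u)\big).
\end{equation}
Here $h^\pm$ are vectors of power series with coefficients in $\Ocal(A)$ that converge for $|b|\le\eta$ and $|u|\le\eta'$. In particular they are bounded and Lipschitz in $b$, uniformly in $u$.

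\emph{Step 3: the linear problem.} Choose rational numbers $\rho_1<\rho_1'<\rho_2'<\rho_2$, and put
\[
V_0^-=\{|t|\le\rho_1'\},\qquad V_0^+=\{|t|\ge\rho_2'\},\qquad B^\pm=V_0^\pm\cap A.
\]
The affinoids $V_0^-$, $A$, $V_0^+$ cover $\Omega^{\an}$, and their only overlaps are $B^-$ and $B^+$. Since $V^\pm=V_0^\pm\cup A$ is affinoid, Tate's acyclicity theorem shows that the maps
\[
\Hh^0(V_0^\pm,\Tcal^\pm(-mS))\oplus\Hh^0(A,\Tcal^\pm)\to\Hh^0(B^\pm,\Tcal^\pm),\qquad(a,b)\mapsto a-b
\]
are surjective. A continuous surjection of Banach spaces over a discretely valued field has a continuous linear section. So, for $e=(e^-,e^+)$ in the Banach space $\mathscr E=\Hh^0(B^-,\Tcal^-)\oplus\Hh^0(B^+,\Tcal^+)$, we can write
\[
e^\pm=a^\pm(e)-b^\pm(e)
\]
with $a^\pm$ and $b^\pm$ continuous and linear. Put $b(e)=(b^-(e),b^+(e))$. Fix a closed ball $\mathscr E_0\subseteq\mathscr E$ around $0$, so small that for $e\in\mathscr E_0$ one has $|b(e)|\le\eta$ and $a^\pm(e)$ takes its values in the domain of $\psi^\pm$.

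\emph{Step 4: the fixed point.} Choose integers $i$ and $j>0$ with $\rho_1'<|\pi|^{i/j}<\rho_2'$, and put $u=(t^j/\pi^i)^n$. There is $\lambda<1$, independent of $n$, such that $|u|\le\lambda^n$ on $B^-$ and $|u^{-1}|\le\lambda^n$ on $B^+$. For large $n$, define $\Phi:\mathscr E_0\to\mathscr E$ by
\[
\Phi(e)=\Big(u\,h^-(b(e),u)\big|_{B^-},\ u^{-1}h^+(b(e),u^{-1})\big|_{B^+}\Big).
\]
Nothing in Steps 1--3 depends on $n$. Hence the norm of $\Phi$ and its Lipschitz constant are both $O(\lambda^n)$. For large $n$, the map $\Phi$ is thus a contraction of $\mathscr E_0$, and it has a fixed point $e$. By \eqref{eq:h}, the three sections
\[
\psi^-(a^-(e))\ \text{ on }V_0^-,\qquad g_{b(e)}(u)\ \text{ on }A,\qquad\psi^+(a^+(e))\ \text{ on }V_0^+
\]
agree on $B^-$ and on $B^+$. They glue to an analytic section of $\Xcal$ over $\Omega^{\an}$, which is algebraic by GAGA. It has the required jets because $a^\pm(e)$ vanishes to order $m$ along $S$.
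\end{proof}

\subsection{End of the proof of Theorems \ref{A} and \ref{B}}

\begin{thm}[Theorem \ref{A}]\label{thm:clopen}
Every point of $\Pscr$ has a neighbourhood $\mathscr U$ with the following property. If $\mathscr U$ meets $\Sscr$, then every family of local points of $X$ whose reduction lies in $\mathscr U$ is in the closure of $X(K)$. Consequently $\Sscr$ is open and closed, and a family of local points at places of $U$ is in the closure of $X(K)$ if and only if its reduction lies in $\Sscr$.
\end{thm}

\begin{proof}
We first deduce the last sentence. Every point of $\Pscr$ is the reduction of a family of local points, by Hensel's lemma. The reduction of a family in the closure of $X(K)$ lies in $\Sscr$. So each $\mathscr U$ is either contained in $\Sscr$ or disjoint from it, and both claims follow.

Now fix $x^0=(x_i^0)\in\Pscr$. Around the place below $x^0_i$, choose an open disc $D_i\subseteq U^{\an}$ over $\ell_i$, with coordinate $z_i$ and of radius $>1$. We take these discs pairwise disjoint. Let $C_i=\{|z_i|\le1\}$, and let $\delta<1$ be given by Lemma \ref{lm:diagonal} for $C=\bigcup_iC_i$.

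\emph{Step 1: transport between nearby fibres.} Let $W$ be the product over $\ell_i$ of $\Xcal^{\an}|_{D_i}$ with the disc $\{|c|<1\}$. Consider the morphism
\[
W\to D_i,\qquad(x,c)\mapsto z_i(x)+c.
\]
At a point $(x,0)$ it has the tautological lift $x$ to $\Xcal$. By (K2), it has on a neighbourhood of $(x,0)$ an analytic lift $\theta$ to $\Xcal^{\an}$ such that
\begin{equation}\label{eq:theta}
\dist(\theta(x,c),x)<\delta
\end{equation}
throughout this neighbourhood. Since $\Xcal^{\an}|_{C_i}$ is compact, there is $\varepsilon>0$ such that these neighbourhoods cover $\Xcal^{\an}|_{C_i}\times\{|c|\le\varepsilon\}$. We take one $\varepsilon$ for all $i$, with $\varepsilon<\delta/2$. Define
\[
\mathscr U=\{(x_i):x_i\text{ lies over }D_i(\ell_i),\ |z_i(x_i)|\le\varepsilon,\ \dist(x_i,x_i^0)<\delta\}.
\]
This neighbourhood has been chosen without reference to any section.

Let $x,x'\in\mathscr U$, and let $s$ be a section through $x'$. Let $v_i$ be the place below $x_i$, and let $P_i\in X(K_{v_i})$ reduce to $x_i$. Given $m\ge1$, we look for a section congruent to $P_i$ modulo $\mathfrak m_{v_i}^m$ for all $i$. Put $c_i=z_i(x_i')-z_i(x_i)$, so that $|c_i|\le\varepsilon$, and define
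\[
s':D_i\to\Pbb^{N,\an},\qquad s'(z_i)=s(z_i+c_i).
\]
This is in general not a section of $\Xcal$. It satisfies $\dist(s'(v_i),x_i)<\delta$.

\emph{Step 2: comparison of $s$ and $s'$ on an annulus.} Fix an irrational $R\in(1/2,1)$, and let $y_i$ be the unique point of $D_i$ with $|z_i|=R$. The field $\Hscr(y_i)$ consists of the series $f=\sum_{j\in\Zbb}f_jz_i^j$ with $f_j\in\ell_i$ and $|f_j|R^j\to0$, and $|f|=\max_j|f_j|R^j$. Translation by $c_i$ fixes $y_i$ and induces an automorphism $\sigma$ of this field. Since $|(1+c_i/z_i)^j-1|\le|c_i|/R$ for all $j\in\Zbb$, we have
\[
|\sigma f-f|\le\frac{|c_i|}{R}\,|f|\qquad\text{for all }f\in\Hscr(y_i).
\]
The homogeneous coordinates of $s'$ at $y_i$ are the images under $\sigma$ of those of $s$. Hence $\dist(s,s')\le\varepsilon/R<\delta$ at $y_i$, whatever the degree of $s$. By continuity, there are $1/2<R'<R<R''<1$ such that
\begin{equation}\label{eq:annulus}
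\dist(s,s')<\delta\quad\text{on the annuli }\{R'<|z_i|<R''\}.
\end{equation}

\emph{Step 3: local sections.} Let $W_0$ be the complement in $\Omega^{\an}$ of the closed discs $\{|z_i|\le R'\}$, and let $s_0=s|_{W_0}$. For each point $y$ of one of these closed discs, we choose an open neighbourhood $W_y\subseteq\{|z_i|<R''\}$ and an analytic section $s_y$ of $\Xcal$ over $W_y$ with
\begin{equation}\label{eq:local}
\dist(s_y,s')<\delta\quad\text{on }W_y.
\end{equation}
If $y\ne v_i$, we take $s_y(z_i)=\theta(s(z_i+c_i),-c_i)$ for a suitable lift $\theta$ from Step 1, so that \eqref{eq:local} follows from \eqref{eq:theta}; we also arrange that $v_i\notin W_y$. If $y=v_i$, we take for $s_y$ a convergent section congruent to $P_i$ modulo $\mathfrak m_{v_i}^m$, which exists by smoothness. Then \eqref{eq:local} holds at $v_i$, hence on a small enough $W_y$.

The sets $W_0$ and $W_y$ cover $\Omega^{\an}$, and each $v_i$ lies in only one of them. All overlaps are contained in $C$. By \eqref{eq:annulus}, \eqref{eq:local} and the ultrametric inequality, any two of our sections are at distance $<\delta$ wherever both are defined. By the choice of $\delta$, Proposition \ref{prop:glue} applies and gives the required section.
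\end{proof}

\begin{cor}[Theorem \ref{B}]\label{cor:dense}
If $X$ has weak approximation in a dense set $D$ of places, then it has weak approximation in the set of places of $U$.
\end{cor}

\begin{proof}
Fix $\ell_1,\dots,\ell_r$. The maps $\Xcal_U(\ell_i)\to U(\ell_i)$ are open, so the tuples lying over places of $D$ are dense in $\Pscr$. They belong to $\Sscr$, by Hensel's lemma and weak approximation in $D$. Since $\Sscr$ is closed, $\Sscr=\Pscr$. We conclude by the last assertion of Theorem \ref{thm:clopen}.
\end{proof}

\section{Weak approximation for homogeneous spaces}\label{sec:homogeneous}

From now on $k$ is $p$-adic. Weak approximation in a given set of places is a birational invariant of smooth varieties. So the results of section \ref{sec:sections} apply to $F\backslash\SL_N$, through a smooth projective compactification and a smooth projective model of it over some $U$.

\subsection{Countable and hyperweak approximation}

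\begin{thm}[Theorem \ref{C}, first part]\label{thm:dichotomy}
For a finite Galois module $M$ over $K$, the group $\Sha^2_\omega(K,M)$ is finite or has cardinality $2^{\aleph_0}$.
\end{thm}

\begin{proof}
Its cardinality is at most that of $K$, which is $2^{\aleph_0}$. Suppose that it is smaller, and let $D$ be the set of places at which all its elements vanish. Each element is non-zero at only finitely many places. So the complement of $D$ has cardinality $<2^{\aleph_0}$, and $D$ is dense. For finite $S\subseteq D$ we have $\Sha^2_S(K,M)=\Sha^2(K,M)$. By (K4), the variety $M'\backslash\SL_N$ has weak approximation in $D$. By Corollary \ref{cor:dense} it has weak weak approximation, and (K4) shows that $\Sha^2_\omega(K,M)$ is finite.
\end{proof}

Recall that a finite $K$-group $F$ has \emph{hyperweak approximation} if it extends to a finite \'etale group scheme $\mathcal F$ over some non-empty open $U\subseteq\Omega$, in such a way that $\prod_{v\in S}\Hh^1(\Ocal_v,\mathcal F)$ lies in the image of $\Hh^1(K,F)$ for every finite set $S$ of places of $U$. Here $\Ocal_v$ is the ring of integers of $K_v$.

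\begin{thm}[Theorem \ref{C}, second part]\label{thm:hyperweak}
If a finite $K$-group $F$ has hyperweak approximation, then $F\backslash\SL_N$ has weak weak approximation.
\end{thm}

\begin{proof}
Shrinking $U$, we may assume that $\Xcal^\circ=\mathcal F\backslash\SL_{N,U}$ is open and fibrewise dense in a smooth projective $U$-scheme $\Xcal_U$. The tuples with all their entries in $\Xcal^\circ$ are dense in $\Pscr$. Such a tuple lifts to $\prod_i\Xcal^\circ(\Ocal_{v_i})$, and the corresponding torsors have their classes in $\prod_i\Hh^1(\Ocal_{v_i},\mathcal F)$. By the hypothesis and (K3), the tuple lies in $\Sscr$. Theorem \ref{thm:clopen} now gives $\Sscr=\Pscr$, and weak approximation at the places of $U$.
\end{proof}

\subsection{A torus with cohomology at only finitely many places}

To prove Theorem \ref{D}, we construct a torus whose first cohomology group vanishes at all places of good reduction, but which has a torsor that remains non-trivial at one bad place. We begin with its lattice of cocharacters. Fix $n\ge2$ and put $G=(\Zbb/n)^3$.

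\begin{lm}\label{lm:lattice}
There is a $G$-lattice $\Lambda$ with the following properties.
\begin{enumerate}
\item $\Hh^1(H,\Lambda)=\widehat\Hh^{-1}(H,\Lambda)=0$ for every subgroup $H\subseteq G$.
\item For every $G$-module $A$ there is a homomorphism $\Hh^3(G,A)\to\Hh^1(G,\Lambda\otimes A)$, functorial in $A$, whose kernel is killed by $n$.
\end{enumerate}
\end{lm}

\begin{proof}
Dualizing the beginning of a free resolution of $\Zbb$ gives an exact sequence of $G$-lattices
\[
0\to\Zbb\to\Pi_0\to\Pi_1\to\Lambda_0\to0
\]
with $\Pi_0$ and $\Pi_1$ free over $\Zbb[G]$. Thus $\widehat\Hh^i(H,\Lambda_0\otimes A)=\widehat\Hh^{i+2}(H,A)$ for all $H$, $A$ and $i$. In particular $\widehat\Hh^{-1}(H,\Lambda_0)=\Hh^1(H,\Zbb)=0$, and
\[
\Hh^1(H,\Lambda_0)=\Hh^3(H,\Zbb)=\Hom(\textstyle\bigwedge^2H,\Qbb/\Zbb)
\]
is killed by $n$.

Let $\Pi=\bigoplus\Zbb[G/H]$, the sum being over all pairs $(H,\gamma)$ with $\gamma\in\Hh^1(H,\Lambda_0)$. Since $\Ext^1_G(\Zbb[G/H],\Lambda_0)=\Hh^1(H,\Lambda_0)$, the classes $\gamma$ define an extension
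\[
0\to\Lambda_0\to\Lambda\to\Pi\to0,
\]
whose class is killed by $n$. By construction, $\Pi^H\to\Hh^1(H,\Lambda_0)$ is surjective for every $H$. The permutation module $\Pi$ satisfies $\Hh^1(H,\Pi)=\widehat\Hh^{-1}(H,\Pi)=0$, and the first property follows.

The extension splits over $\Zbb$, so it stays exact after tensoring with $A$. The kernel of
\[
\Hh^3(G,A)=\Hh^1(G,\Lambda_0\otimes A)\to\Hh^1(G,\Lambda\otimes A)
\]
is the image of the connecting map from $(\Pi\otimes A)^G$. This map is the product with the extension class, so it is killed by $n$.
\end{proof}

We therefore need a class in $\Hh^3(G,L^\times)$ whose local order exceeds $n$. It will be the Teichm\"uller class of a Galois-invariant symbol algebra.

\begin{lm}\label{lm:class}
Assume that $k$ contains the $n^2$-th roots of unity and that $\Omega$ has a $k$-point $v$. There are a Galois extension $L/K$ with group $G$, such that $L_v=L\otimes_KK_v$ is a field, and a class in $\Hh^3(G,L^\times)$ whose image in $\Hh^3(G,L_v^\times)$ has order divisible by $n^2$.
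\end{lm}

\begin{proof}
Let $w$ be the number of roots of unity in $k$, so that $n^2\mid w$, and let $\zeta$ generate them. We write the $w$-th Hilbert symbols additively, with values in $\frac1w\Zbb/\Zbb$. The class of $\zeta$ in $k^\times/k^{\times w}$ has order $w$. So there is $a\in k^\times$ such that $(a,\zeta)_k$ has order $w$.

As $-1$ is an $n$-th power in $k$, the $n$-th Hilbert symbol is alternating. Its value on $a$ and $\zeta$ has order $n$. Hence $a$ and $\zeta$ generate a subgroup $(\Zbb/n)^2$ of $k^\times/k^{\times n}$. Let $t\in K$ be a uniformizer at $v$, and put
\[
\alpha^n=a,\qquad\xi^n=\zeta,\qquad\tau^n=t,\qquad k'=k(\alpha,\xi),\qquad L=K(\alpha,\xi,\tau).
\]
Then $\Gal(L/K)\cong G$ and $L_v=k'(\!(\tau)\!)$. Since $n(n-1)$ is even,
\begin{equation}\label{eq:norms}
N_{k'/k}(\alpha)=a^n,\qquad N_{k'/k}(\xi)=\zeta^n.
\end{equation}

Let $\beta\in\Br L$ be the symbol $(\alpha,\tau)$ of degree $w$. An element of $G$ fixes $\zeta$ and multiplies $\alpha$ and $\tau$ by $n$-th roots of unity. These are powers of $\xi^w$, hence $w$-th powers in $L$. So $\beta$ is $G$-invariant. The Hochschild--Serre spectral sequence and Hilbert's Theorem 90 give an exact sequence
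\[
\Br K\to(\Br L)^G\to\Hh^3(G,L^\times),
\]
compatible with the analogous one for $L_v/K_v$. It is therefore enough to show that if $j\beta\in\Br L_v$ comes from $\Br K_v$, then $n^2\mid j$.

By local class field theory, the residue of a class in $\Br L_v$ is a character of $k'^\times$. Evaluating it at $\xi$ defines a homomorphism $\lambda:\Br L_v\to\Qbb/\Zbb$. We have $\lambda(\beta)=\pm(\alpha,\xi)_{k'}$. By \eqref{eq:norms} and the projection formula,
\[
n\,(\alpha,\xi)_{k'}=(\alpha,\zeta)_{k'}=(a^n,\zeta)_k,
\]
which has order $w/n$. Every prime factor of $w$ divides $w/n$. So $\lambda(\beta)$ has order exactly $w$.

On the other hand, let $\beta_0\in\Br K_v$ have residue $\chi:k^\times\to\Qbb/\Zbb$. The ramification index of $L_v/K_v$ is $n$. So the image of $\beta_0$ in $\Br L_v$ has residue $n\,\chi\circ N_{k'/k}$, and by \eqref{eq:norms} the value of $\lambda$ on it is $n^2\chi(\zeta)$. This is killed by $w/n^2$. If $j\beta$ comes from $\Br K_v$, we conclude that $w$ divides $jw/n^2$, that is, $n^2\mid j$.
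\end{proof}

\begin{prop}\label{prop:torus}
There is a $K$-torus $Q$ such that $\Hh^1(K_u,Q)=0$ for all but finitely many places $u$, and such that some class in $\Hh^1(K,Q)$ has a localization of order divisible by $n$.
\end{prop}

\begin{proof}
By Shapiro's lemma, both properties are preserved by Weil restriction along a finite extension of $K$. So we may enlarge $k$ and assume the hypotheses of Lemma \ref{lm:class}. Let $Q$ be the torus split by $L$ whose cocharacter module is the lattice $\Lambda$ of Lemma \ref{lm:lattice}. Then
\[
\Hh^1(K,Q)=\Hh^1(G,\Lambda\otimes L^\times),\qquad\Hh^1(K_v,Q)=\Hh^1(G,\Lambda\otimes L_v^\times).
\]
By the second part of Lemma \ref{lm:lattice}, the class of Lemma \ref{lm:class} gives an element of $\Hh^1(K,Q)$ whose localization at $v$ has order divisible by $n$.

Let $u$ be a place unramified in $L$. Let $H\subseteq G$ be its decomposition group, $E$ a completion of $L$ above $u$, and $\ell$ the residue field of $E$, so that $H=\Gal(\ell/k(u))$. As an $H$-module, $E^\times$ is the product of $\Zbb$, of $\ell^\times$ and of a uniquely divisible group. Therefore
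\[
\Hh^1(K_u,Q)=\Hh^1(H,\Lambda)\oplus\Hh^1(H,\Lambda\otimes\ell^\times)=\Hh^1(H,\Lambda)\oplus\widehat\Hh^{-1}(H,\Lambda)=0.
\]
The second equality is the Tate--Nakayama isomorphism for the extension of $p$-adic fields $\ell/k(u)$ \cite[Chapter IX, \S8]{Ser}.
\end{proof}

\subsection{End of the proof of Theorem \ref{D}}

\begin{thm}[Theorem \ref{D}]\label{thm:example}
There is a finite Galois module $M$ over $K$ such that $\Sha^2_\omega(K,M)$ is finite and $\Sha^2_\omega(K,M)/\Sha^2(K,M)$ contains an element of order $n$. The variety $M'\backslash\SL_N$ has weak weak approximation, but not weak approximation.
\end{thm}

\begin{proof}
Let $Q$ be as in Proposition \ref{prop:torus}. Then $\Sha^1_\omega(K,Q)=\Hh^1(K,Q)$. The quotient of this group by $\Sha^1(K,Q)$ embeds in a finite product of groups $\Hh^1(K_u,Q)$, and it contains an element of order $n$. By (K5), the group $\Sha^1_\omega(K,Q)$ is finite.

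We pass to a finite module as in \cite[Proposition 3.20]{Ngu}. Ono's lemma \cite[Theorem 1.5.1]{Ono} provides an exact sequence
\[
1\to M\to R_1\to Q^e\times R_2\to1,
\]
with $e\ge1$, $M$ finite, and $R_1$, $R_2$ quasi-split tori. Over every extension $E$ of $K$, the sequence
\[
0\to\Hh^1(E,Q)^e\to\Hh^2(E,M)\to\Hh^2(E,R_1)
\]
is exact. Since $\Sha^2_\omega(K,R_1)=0$ by (K5), we get $\Sha^2_S(K,M)\cong\Sha^1_S(K,Q)^e$, compatibly for all finite sets $S$. This proves the first assertion. The second follows from (K4).
\end{proof}

Theorem \ref{B} reduces weak weak approximation to countably many places, but their degrees are unbounded. We do not know whether this is necessary.

\begin{question}
Given $\Xcal_U\to U$ as in Theorem \ref{B}, with $k$ a $p$-adic field, can one compute an integer $d$ such that weak approximation at the places of $U$ of degree at most $d$ implies weak approximation at all places of $U$?
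\end{question}

\end{document}
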